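\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath, enumerate, mathrsfs}
\usepackage{hyperref}
\usepackage[left=2.8cm,top=2.6cm,right=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\EExt}{\mathscr{E}xt}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mo}{{\sf M}}
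\newcommand{\Io}{{\sf I}}
\newcommand{\No}{{\sf N}}
\newcommand{\Bo}{{\sf B}}
\newcommand{\BN}{{\sf BN}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ph}{\mathbf{\Phi}}
\newcommand{\phx}{\mathbf{\Phi^{!}}}
\newcommand{\ts}{\otimes}
\DeclareMathOperator{\D}{\mathbf{D^b}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\begin{document}

\title[Instantons on Fano threefolds of genus 9]
{Instanton sheaves on Fano threefolds of genus $9$\\ and their Brill-Noether loci}
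\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth prime Fano threefold $X$ of genus $9$ determines a plane quartic $\Gamma$ and a rank $2$ bundle $\cV$ on $\Gamma$. Brambilla and Faenzi found a birational map from one component of the moduli space $\Mo_X(2,1,d)$ to one component of a Brill-Noether locus of bundles on $\Gamma$ twisted by $\cV$. We prove that, for all $d\geq 8$, this map is an open immersion on the whole moduli scheme of instanton sheaves, and we determine its image. The Brill-Noether locus is irreducible exactly when $d\leq 8$. Its dimension and the number of its components grow at least quadratically with $d$.

We also show that $\Mo_X(2,1,8)$ has two irreducible components, one of which is the blowing up of the Brill-Noether locus along a copy of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex prime Fano threefold, and let $\Mo_X(2,1,d)$ be the moduli scheme of stable sheaves of rank $2$ on $X$ with $c_1=1$, $c_2=d$ and $c_3=0$. By analogy with $\p^3$, such a sheaf $F$ is called an {\it instanton sheaf} if $\HH^1(X,F(-1))=0$. These sheaves form an open subscheme $\Io(d)$ of $\Mo_X(2,1,d)$.

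When the derived category of a Fano threefold contains that of a curve, instantons give rise to vector bundles on the curve. This was used by Brambilla and Faenzi in genus $7$ and $9$, see \cite{BF7}, \cite{BF9}, and by Kuznetsov for the intersection of two quadrics, see \cite{Kuz12} and also \cite{Fae}.

Our subject is genus $9$. Here the curve is a smooth plane quartic $\Gamma$, which comes with a bundle $\cV$ of rank $2$ and degree $1$, see \cite{Muk}, \cite{Ili}, and with an integral functor $\phx:\D(X)\to\D(\Gamma)$, see \cite{Kuz06}. For $d\geq 7$, consider the Brill-Noether scheme:
\[
\BN(d)=\{\cF\in\Mo_\Gamma(d-6,d-5)\mid \hh^0(\Gamma,\cV\ts\cF)\geq d-6\}.
\]
Its expected dimension is $2d-11$. The space $\Mo_X(2,1,d)$ has a component $\Mo(d)$ of this dimension, constructed in \cite{BF7}, whose general point is a locally free instanton. The main theorem of \cite{BF9} states that $\varphi:F\mapsto\phx(F)$ maps $\Mo(d)$ birationally to a generically smooth component of $\BN(d)$, and that $\Mo_X(2,1,7)$ is the blowing up of $\BN(7)=\Pic^2(\Gamma)$ along a curve.

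For $d\geq 8$, this is a statement on the general point of one component on each side. In particular, the stability of $\phx(F)$ is obtained only for general $F$. Comaschi and Faenzi \cite{CF} have extended the construction to higher rank. In genus $9$, they prove that the associated bundles are simple on a subscheme which is dense in the component they construct. The case $d=7$ was applied to K3 surfaces by Mattei \cite{Mat}. The locus of bundles in $\Mo_\Gamma(2,3)$ with three twisted sections is $X$ itself, by Mukai \cite{Muk} and Jacovskis, Liu and Zhang \cite{JLZ}. We know of no biregular description of $\Io(d)$ or of $\Mo(d)$ for $d\geq 8$.

In view of the case $d=7$, one would like $\varphi$ to be defined on all of $\Mo_X(2,1,d)$, and $\Mo(d)$ to be a blowing up of all of $\BN(d)$. We prove this for $d=8$, and we disprove both assertions for every $d\geq 9$. On instanton sheaves, $\varphi$ is biregular onto an open subscheme for all $d \geq 8$.

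\begin{thm*}
Let $X$ be any smooth prime Fano threefold of genus $9$.
\begin{enumerate}[A)]
\item \label{A} For all $d\geq 8$ and all $F\in\Io(d)$, the bundle $\phx(F)$ is stable. The map $\varphi:\Io(d)\to\BN(d)$ is an open immersion of schemes.
\item \label{B} The scheme $\BN(8)$ is a normal irreducible fivefold, and the complement of $\varphi(\Io(8))$ is a copy of $X$. The map $\varphi$ is a morphism on all of $\Mo_X(2,1,8)$. This space has exactly two irreducible components. The first one, $\Mo(8)$, is the blowing up of $\BN(8)$ along $X$. The second one has dimension $9$ and is contracted onto $X$.
\item \label{C} For all $d\geq 9$, the scheme $\BN(d)$ is reducible, and $\phx(F)$ fails to be stable for some $F\in\Mo_X(2,1,d)$. Moreover, $\BN(d)$ has at least $d^2/128-d$ irreducible components, and its dimension is at least $d^2/16-2d$.
\end{enumerate}
\end{thm*}

The image in part \eqref{A} is described in Theorem \ref{thm:A}. The order of growth of the dimension in part \eqref{C} is the largest possible, since $\Mo_\Gamma(d-6,d-5)$ has dimension $2(d-6)^2+1$. The components found in part \eqref{C} correspond to complexes on $X$. We do not decide whether the locus of locally free instantons is irreducible for $d\geq 9$.

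Section \ref{sec:pre} contains conventions and standard facts. In Section \ref{sec:functor} we compare slopes on $X$ and on $\Gamma$, which leads to a stability criterion. Parts \eqref{A}, \eqref{B} and \eqref{C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Definitions and preliminary results}\label{sec:pre}

From now on, $X$ is a smooth prime Fano threefold of genus $9$ over $\C$. Thus $\omega_X\cong\OO_X(-1)$ generates $\Pic(X)$, and $X$ has degree $16$. Chern classes are written as integers, with respect to the classes of a hyperplane section, a line and a point. In particular $\ch_2=8c_1^2-c_2$.

We set $\mu=c_1/\rk$, and (semi)stability always refers to torsionfree sheaves and to $\mu$. A semistable sheaf satisfies Bogomolov's inequality $\ch_2\leq 8c_1^2/\rk$. In a direct sum of stable bundles of the same slope, a saturated subsheaf of that slope is a direct summand. We refer to \cite{HL} for these facts.

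Let $F$ be a torsionfree sheaf of rank $2$ on $X$ with $c_1(F)=1$. Then stability of $F$ is equivalent to Gieseker semistability, and also to $\Hom_X(F,\OO_X)=0$. Riemann-Roch gives $\chi(F(-1))=c_3(F)/2$. Hence, by Serre duality, $F$ is an instanton sheaf if and only if:
\begin{equation}\label{eq:inst}
\RHom_X(F,\OO_X)=0.
\end{equation}
The derived restrictions of $F$ to a point and to a line have Euler characteristics $2$ and $3$. So $\Mo_X(2,1,d)$ is a fine moduli space by \cite[Theorem 4.6.5]{HL}. Irreducible components are taken with their reduced structure.

The fibres of a perfect complex on $X\times T$ are always derived fibres. The points of $T$ where the fibre is a torsionfree sheaf form an open set, and over this set the complex is a flat family of sheaves. See \cite[Lemma 4.3]{Bri} and \cite[Proposition 2.3.1]{HL}.

The lines in $X$ form a nonempty family of pure dimension $1$, and finitely many of them pass through any given point, see \cite{IP}. We fix an irreducible component of this family, and a {\it general line} means a general member of it. Two general lines are disjoint, since otherwise all members would be concurrent or coplanar. A general line misses any given finite set. It also misses any given curve having no component in the surface $Y\subset X$ swept out by the family.

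\smallskip

Let now $\Gamma$ be a smooth curve of genus $3$, with canonical bundle $\omega$, and let $\cV$ be a bundle of rank $2$ and degree $1$ on $\Gamma$. Put $n=d-6$. The moduli space $\Mo_\Gamma(n,n+1)$ of stable bundles of rank $n$ and degree $n+1$ is smooth and projective of dimension $2n^2+1$. It carries a universal bundle $\sF$. We write $\pi$ for the projection of $\Gamma\times T$, or of $X\times T$, to a base $T$.

Locally on the moduli space, $\RR\pi_*(\cV\ts\sF)$ is represented by a matrix $m$. The scheme $\BN(d)$ is defined by the minors which express the condition $\dim\ker(m)\geq n$. All its components have dimension at least $2d-11$. Let $\BN^\circ(d)$ be the open subscheme where $\hh^0(\Gamma,\cV\ts\cF)=n$. A family $\cF$ of stable bundles over $T$ defines a morphism to $\BN^\circ(d)$ if and only if both cohomology sheaves of $\RR\pi_*(\cV\ts\cF)$ are locally free, and the one in degree $0$ has rank $n$. The scheme $\BN^\circ(d)$ is smooth of dimension $2d-11$ at $\cF$ as soon as the Petri map:
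\begin{equation}\label{eq:petri}
\Hom_\Gamma(\cV^*,\cF)\ts\Hom_\Gamma(\cF,\cV^*\ts\omega)\to\Hom_\Gamma(\cF,\cF\ts\omega)
\end{equation}
is injective. A reference for twisted Brill-Noether loci is \cite{HHN}.

In Section \ref{sec:B} we use four classical results on bundles over $\Gamma$.
\begin{itemize}
\item If $\cG$ is semistable of rank $2$ and degree $0$, then $\HH^0(\Gamma,\cG\ts\cN)=0$ for general $\cN\in\Pic^2(\Gamma)$, by \cite{Ray}.
\item In a connected family of bundles with a nondegenerate $\omega$-valued quadratic form, the parity of $\hh^0$ is constant, by \cite{Mum}.
\item Let $\cF$ be stable of rank $2$, with $\cF\cong\cF\ts\eta$ for a line bundle $\eta$ of order $2$. Then $\cF$ is the direct image of a line bundle on the \'etale double cover defined by $\eta$, by \cite{NR}.
\item The moduli space of stable rank $2$ bundles with fixed determinant of odd degree is irreducible and has Picard group $\Z$, by \cite{DN}.
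\end{itemize}

\section{The integral functor of a prime Fano threefold of genus 9}\label{sec:functor}

\subsection{Universal bundles and the derived category}

The facts in this subsection come from work of Mukai, Iliev, Ranestad, Kuznetsov, Brambilla and Faenzi. They are collected in \cite[Section 3]{BF9}.

The threefold $X$ is a linear section of the Lagrangian Grassmannian $\Sigma$ of a symplectic space $V$ of dimension $6$. The tautological bundle $\UU$ has rank $3$ and Chern classes $(-1,8,-2)$, and fits into:
\begin{equation}\label{eq:univ}
0\to\UU\to V\ts\OO_X\to\UU^*\to 0.
\end{equation}
It is stable and exceptional, and $\HH^k(X,\UU)=0$ for all $k$. A very general hyperplane section $S$ of $X$ is a K3 surface whose Picard group is generated by $\OO_S(1)$, and the restriction $\UU_S$ is stable.

The space $\Gamma=\Mo_X(2,1,6)$ is a smooth plane quartic. We let $\EE$ be a universal bundle on $X\times\Gamma$, normalized so that $\det(\EE)\cong\OO_X(1)\boxtimes\OO_\Gamma(N)$ with $\deg(N)=5$. For $y\in\Gamma$, the bundle $\EE_y$ is stable, globally generated and without intermediate cohomology. There is an exact sequence:
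\begin{equation}\label{eq:K}
0\to\EE_y^*\to\OO_X^6\to K_y\to 0,
\end{equation}
where $K_y$ is a stable bundle of slope $1/4$.

Let $p$ and $q$ be the projections of $X\times\Gamma$ to $X$ and $\Gamma$. The functor $\ph=\RR p_*(q^*(-)\ts\EE)$ is fully faithful, with right adjoint $\phx=\RR q_*(p^*(-)\ts\EE^*)\ts\omega[1]$. We have the semiorthogonal decomposition:
\begin{equation}\label{eq:sod}
\D(X)=\langle\OO_X,\UU^*,\ph(\D(\Gamma))\rangle.
\end{equation}
In particular $\phx(\OO_X)=\phx(\UU^*)=0$. The same kernels define adjoint functors over any base, compatible with base change, and we keep the same notation for them. If an object $F$ satisfies \eqref{eq:inst}, then \eqref{eq:sod} gives an exact triangle:
\begin{equation}\label{eq:tri}
\ph(\phx(F))\to F\to\RHom_X(F,\UU^*)^*\ts\UU^*.
\end{equation}

For a bundle $\cG$ on $\Gamma$, we denote by $\ph^0(\cG)$ and $\ph^1(\cG)$ the two cohomology sheaves of $\ph(\cG)$. The bundle $\cV=q_*(p^*\UU\ts\EE)$ has rank $2$ and degree $1$, and the left adjoint of $\ph$ sends $\UU^*$ to $\cV^*$. We have:
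\begin{gather}
\Ext^k_X(\UU^*,\ph(\cG))\cong\HH^k(\Gamma,\cV\ts\cG),\label{eq:adj}\\
\ph^0(\cV^*)\cong\UU^*,\qquad\ph^1(\cV^*)\cong\UU(1),\qquad\det(\cV^*)\cong\omega(-N).\label{eq:V}
\end{gather}
By base change, $\UU_x^*\cong\HH^0(\Gamma,\cV^*\ts\EE_x)$ for all $x\in X$.

The Chern character of $\ph(\cG)$ is linear in $r=\rk(\cG)$ and $e=\deg(\cG)$. Evaluating on $\OO_y$ and on $\cV^*$, we find:
\begin{equation}\label{eq:ch}
\rk(\ph(\cG))=2e+r,\qquad c_1(\ph(\cG))=e,\qquad\ch_2(\ph(\cG))=2e-3r.
\end{equation}

Finally, for $x\in X$ we set:
\[
\cW_x=\phx(\OO_x)[-1]\cong\EE_x^*\ts\omega\cong\EE_x\ts\det(\cV^*).
\]
This bundle has rank $2$, and its determinant $\omega\ts\det(\cV^*)$ has degree $3$. By base change and Serre duality, the fibre of $\ph^1(\cG)$ at $x$ is:
\begin{equation}\label{eq:fibre}
\HH^1(\Gamma,\cG\ts\EE_x)\cong\Hom_\Gamma(\cG,\cW_x)^*.
\end{equation}

\subsection{A stability criterion}

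The support of $\ph^1(\cG)$ is hard to control. However its slope is bounded below, and this will be enough.

\begin{lem}\label{lem:slope}
Let $\cG$ be a vector bundle on $\Gamma$. Then $\ph^0(\cG)$ is torsionfree, and:
\[
2\,c_1(\ph^0(\cG))\leq\rk(\ph^0(\cG)),\qquad 2\,c_1(\ph^1(\cG))\geq\rk(\ph^1(\cG)).
\]
If $\cG$ is a line bundle of nonnegative degree, the support of $\ph^1(\cG)$ has dimension at most $1$.
\end{lem}

\begin{proof}
Let $D$ be a reduced divisor of large degree on $\Gamma$. Then $\ph^1(\cG(D))=0$ and $\ph^0(\cG(-D))=0$, while $\ph^1(\cG(-D))$ is locally free. Apply $\ph$ to the inclusions $\cG(-D)\subset\cG\subset\cG(D)$. We see that $\ph^0(\cG)$ is a saturated subsheaf, and $\ph^1(\cG)$ a quotient, of a direct sum of bundles $\EE_y$. These are stable of slope $1/2$, so the inequalities follow.

Since $\ph$ is fully faithful, we have:
\[
\Hom_X(\EE_y,\ph^0(\cG))=\Hom_\Gamma(\OO_y,\cG)=0,\qquad\Hom_X(\ph^1(\cG),\EE_y)=\Ext^{-1}_\Gamma(\cG,\OO_y)=0.
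\]
Therefore each inequality is strict when the sheaf involved has positive rank.

Now let $\cG$ be a line bundle of nonnegative degree. By \eqref{eq:ch}, the sheaf $\ph^0(\cG)$ has positive rank, and the gaps in the two inequalities add up to $1$. So the second inequality is an equality. This forces $\ph^1(\cG)$ to have rank $0$ and $c_1=0$.
\end{proof}

The first half of the next proof is the usual argument for the stability of universal extensions, as in \cite{Yos}. The second half transfers the result to $\Gamma$.

\begin{prop}\label{prop:stable}
Let $\cF$ be a vector bundle on $\Gamma$ with $\deg(\cF)=\rk(\cF)+1$. Assume that $\ph^1(\cF)$ has finite length. Assume also that there is a map $(\UU^*)^{\oplus a}\to\ph^0(\cF)$ whose cokernel is zero, or is stable of slope $1/2$. Then $\cF$ is stable.
\end{prop}

\begin{proof}
Put $P=\ph^0(\cF)$ and $\delta=3c_1-\rk$. We have $\Hom_X(\ph(\cF),\UU^*)=0$ by \eqref{eq:sod}, and $\Ext^2_X(\ph^1(\cF),\UU^*)=0$ because $\ph^1(\cF)$ has finite length. Hence $\Hom_X(P,\UU^*)=0$.

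We claim that $\delta(Q)>0$ for every nonzero torsionfree quotient $Q$ of $P$. If not, $P$ has a stable quotient $Q$ with $\mu(Q)\leq 1/3$. This cannot be a quotient of the given cokernel, so there is a nonzero map $\UU^*\to Q$. By stability $Q^{**}\cong\UU^*$, which contradicts $\Hom_X(P,\UU^*)=0$.

Let $\cG$ be a proper nonzero subbundle of $\cF$. The sheaf $Q=P/\ph^0(\cG)$ embeds in $\ph^0(\cF/\cG)$, so it is torsionfree. By \eqref{eq:ch} we have $\delta(P)=1$ and:
\[
\deg(\cG)-\rk(\cG)=\delta(\ph(\cG))=1-\delta(Q)-\delta(\ph^1(\cG)).
\]
By Lemma \ref{lem:slope}, $\delta(\ph^1(\cG))\geq 0$, with equality only if $\ph^1(\cG)$ has rank $0$ and $c_1=0$. Suppose $\deg(\cG)>\rk(\cG)$. Then this equality holds and $Q=0$. So $\ph(\cG)$ and $\ph(\cF)$ have the same rank and the same $c_1$, and \eqref{eq:ch} gives $\rk(\cG)=\rk(\cF)$, which is absurd. Hence $\mu(\cG)\leq 1<\mu(\cF)$.
\end{proof}

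\subsection{Points of $X$ and sections of $\UU^*$}

The stability of $\cW_x$ and the number of its twisted sections are part of Mukai's description of $X$, see \cite{Muk}, \cite{JLZ}. We need the following precise form.

\begin{lem}\label{lem:W}
Let $R_x$ be the derived dual of the ideal sheaf $\cI_x$, shifted by $[1]$. There is an exact triangle:
\begin{equation}\label{eq:R}
\UU_x^*\ts\UU^*\to\ph(\cW_x)\to R_x.
\end{equation}
We have $\ph^1(\cW_x)\cong\OO_x$ and an exact sequence:
\begin{equation}\label{eq:W}
0\to\OO_X\to\UU_x^*\ts\UU^*\to\ph^0(\cW_x)\to 0,
\end{equation}
whose first map is given by the inclusion $\UU_x\subset V=\HH^0(X,\UU^*)$. The bundles $\cW_x$ are stable and pairwise nonisomorphic. Moreover $\HH^0(\Gamma,\cV\ts\cW_x)\cong\UU_x^*$ and $\HH^1(\Gamma,\cV\ts\cW_x)\cong\Hom_X(\UU^*,\OO_x)=\UU_x$.
\end{lem}

\begin{proof}
There is a triangle $\OO_X[1]\to R_x\to\OO_x[-1]$, so $\phx(R_x)\cong\cW_x$. The object $R_x$ satisfies \eqref{eq:inst}, since $\cI_x$ has no cohomology. Also, $\RHom_X(R_x,\UU^*)\cong\HH^0(X,\cI_x\ts\UU^*)[-1]=\UU_x[-1]$. Thus \eqref{eq:tri} gives \eqref{eq:R}, and taking cohomology we get \eqref{eq:W} and $\ph^1(\cW_x)\cong\OO_x$. The last isomorphism recovers $x$ from $\cW_x$. Stability follows from Proposition \ref{prop:stable}. Finally, \eqref{eq:W} gives $\RHom_X(\UU^*,\ph^0(\cW_x))\cong\UU_x^*$, and we conclude by \eqref{eq:adj}.
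\end{proof}

For $0\neq s\in V$, let $G_s$ be the cokernel of $s:\OO_X\to\UU^*$. By stability of $\UU^*$, the section $s$ does not vanish on a divisor, so $G_s$ is torsionfree. It is stable of rank $2$, with Chern classes $(1,8,2)$. Since $\UU^*(-1)$ has no cohomology, we have:
\begin{equation}\label{eq:Gs}
\HH^1(X,G_s(-1))=0,\qquad\hh^2(X,G_s(-1))=1.
\end{equation}
Note also that $\phx(G_s)=0$ and $\RHom_X(\UU^*,G_s)\cong\C$.

\section{Instanton sheaves as stable bundles on $\Gamma$}\label{sec:A}

This section proves part \eqref{A} of the main theorem, in the following form.

\begin{thm}\label{thm:A}
For $d\geq 8$, the functor $\phx$ defines an open immersion $\varphi:\Io(d)\to\BN(d)$. A bundle $\cF\in\BN(d)$ lies in its image if and only if both of the following hold:
\begin{enumerate}[i)]
\item \label{i} $\Hom_\Gamma(\cF,\cW_x)=0$ for all $x\in X$;
\item \label{ii} for all $x$ outside a closed subset of $X$ of dimension at most $1$, the multiplication map
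\[
\HH^0(\Gamma,\cV\ts\cF)\ts\HH^0(\Gamma,\cV^*\ts\EE_x)\to\HH^0(\Gamma,\cF\ts\EE_x)
\]
is injective.
\end{enumerate}
\end{thm}

With a view to Section \ref{sec:C}, we work with a larger class of objects. We call $F\in\D(X)$ a {\it perverse instanton} with $c_2=d$ if it satisfies \eqref{eq:inst} and the following conditions:
\begin{itemize}
\item $\cH^0(F)$ is a stable sheaf of rank $2$ with $c_1=1$ and $c_2=d$;
\item $\cH^1(F)$ has finite length, and $\cH^k(F)=0$ for $k\neq 0,1$.
\end{itemize}
The name is borrowed from a related notion on $\p^3$, see \cite{HaL}. For sheaves, the next lemma is contained in \cite[Section 4]{BF9}, except for stability.

\begin{lem}\label{lem:res}
Let $F$ be a perverse instanton with $c_2=d\geq 7$. Then $\cF=\phx(F)$ is a stable bundle of rank $d-6$ and degree $d-5$, and there is an exact triangle:
\begin{equation}\label{eq:res}
A\ts\UU^*\to\ph(\cF)\to F,\qquad\dim(A)=d-6.
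\end{equation}
If $d\geq 9$, or if $d=8$ and $F$ is a sheaf, then $\Ext^k_X(\UU^*,F)=0$ for $k\neq 1$, and \eqref{eq:res} identifies $A$ with $\HH^0(\Gamma,\cV\ts\cF)$.
\end{lem}

\begin{proof}
Put $G=\cH^0(F)$. If $K$ is a stable bundle with $\mu(K)<1/2$, then:
\begin{equation}\label{eq:van}
\Ext^k_X(F,K)=0\qquad\mbox{for $k\leq 0$.}
\end{equation}
Indeed, $\Hom_X(G,K)=0$, and $\Ext^j_X(\cH^1(F),K)=0$ for $j\leq 2$.

A nonzero map $\EE_y\to G$ would be injective, with cokernel supported in codimension at least $2$, and this would force $d\leq 6$. Hence $\Ext^k_X(\EE_y,F)=0$ for $k\leq 0$. For $k\geq 2$, Serre duality, \eqref{eq:K} and \eqref{eq:van} give:
\[
\Ext^k_X(\EE_y,F)^*\cong\Ext^{3-k}_X(F,\EE_y^*)\cong\Ext^{2-k}_X(F,K_y)=0.
\]
So $\cF$ is a vector bundle.

Next, $\Ext^k_X(F,\UU^*)=0$ for $k\leq 0$ by \eqref{eq:van}. For $k\geq 2$, we use \eqref{eq:univ} and $\mu(\UU(1))=2/3$ to get:
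\[
\Ext^k_X(F,\UU^*)\cong\Ext^{k+1}_X(F,\UU)\cong\Ext^{2-k}_X(\UU(1),F)^*=0.
\]
Thus \eqref{eq:tri} takes the form \eqref{eq:res}, with $A=\Ext^1_X(F,\UU^*)^*$. Comparing $\rk$, $c_1$ and $\ch_2$ by means of \eqref{eq:ch}, we find $\dim(A)=\rk(\cF)=d-6$ and $\deg(\cF)=d-5$. The cohomology sequence of \eqref{eq:res} shows that $\ph^1(\cF)\cong\cH^1(F)$, and that $A\ts\UU^*\to\ph^0(\cF)$ has cokernel $G$. So $\cF$ is stable by Proposition \ref{prop:stable}.

By stability, a nonzero map $\UU^*\to G$ has kernel $\OO_X$. It therefore embeds some $G_s$ in $G$, with cokernel supported in codimension at least $2$. Then either $d<8$, or $d=8$ and $c_3(G)\geq 2$. Under the last assumption of the lemma we thus have $\Hom_X(\UU^*,F)=0$. It remains to apply $\Hom_X(\UU^*,-)$ to \eqref{eq:res} and to use \eqref{eq:adj}.
\end{proof}

We now reverse the construction. On $\BN^\circ(d)$, the sheaf $\cA=\pi_*(\cV\ts\sF)$ is locally free of rank $d-6$ and commutes with base change. Adjunction gives an evaluation map on $X\times\BN^\circ(d)$, which we complete to a triangle:
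\begin{equation}\label{eq:cone}
\UU^*\boxtimes\cA\to\ph(\sF)\to\bF.
\end{equation}
By \eqref{eq:sod} and \eqref{eq:ch}, each fibre $\bF_b$ satisfies \eqref{eq:inst} and has rank $2$, $c_1=1$ and $c_2=d$. Moreover $\phx(\bF)\cong\sF$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Omega\subset\BN^\circ(d)$ be the open subscheme where $\bF_b$ is a torsionfree sheaf. Over $\Omega$, the complex $\bF$ is a flat family of instanton sheaves. It defines a morphism $\psi:\Omega\to\Io(d)$.

Conversely, let $F$ be a universal sheaf on $X\times\Io(d)$. By Lemma \ref{lem:res}, $\cF=\phx(F)$ is a family of stable bundles, and the fibres of the cone of $\ph(\cF)\to F$ are isomorphic to $(\UU^*)^{\oplus d-6}[1]$. Since $\UU^*$ is exceptional, this cone is $\UU^*\boxtimes\cA'[1]$, for a bundle $\cA'$ of rank $d-6$ on $\Io(d)$. Applying $\RR\pi_*(\UU\ts-)$ we obtain a triangle:
\[
\cA'\to\RR\pi_*(\cV\ts\cF)\to\RR\pi_*(\UU\ts F).
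\]
By Lemma \ref{lem:res} again, the last term is a vector bundle placed in degree $1$. Hence $\cF$ defines a morphism of schemes $\varphi:\Io(d)\to\BN^\circ(d)$, and $\cA'\cong\pi_*(\cV\ts\cF)$.

It follows that the pull-back of $\bF$ by $\varphi$ is $F$, up to a line bundle on $\Io(d)$. So $\varphi$ takes values in $\Omega$, and $\psi\circ\varphi$ is the identity. The isomorphism $\phx(\bF)\cong\sF$ says that $\varphi\circ\psi$ is the identity too.

We finally describe $\Omega$. By \eqref{eq:fibre}, condition \eqref{i} means that $\ph^1(\cF)=0$, and then $\ph(\cF)$ is a bundle of rank $3(d-6)+2$. In this case the map in \eqref{ii} is the fibre at $x$ of the evaluation map $\HH^0(\Gamma,\cV\ts\cF)\ts\UU^*\to\ph(\cF)$. In particular, \eqref{ii} implies $\cF\in\BN^\circ(d)$. A map of bundles on $X$ is injective with torsionfree cokernel if and only if it is injective on fibres outside a subset of codimension $2$. This proves the last assertion.
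\end{proof}

\section{The moduli space $\Mo_X(2,1,8)$ and the blowing up along $X$}\label{sec:B}

In this section we write $\Bo=\BN(8)$. This is the locus of bundles $\cF$ in the ninefold $\Mo_\Gamma(2,3)$ with $\hh^0(\Gamma,\cV\ts\cF)\geq 2$. Note that $\chi(\cV\ts\cF)=0$. By Lemma \ref{lem:W}, the rule $x\mapsto\cW_x$ defines an injective morphism $w:X\to\Bo$. Part \eqref{B} of the main theorem is the following statement.

\begin{thm}\label{thm:B}
The scheme $\Bo$ is normal and irreducible of dimension $5$. The map $w$ is a closed immersion, and $\varphi(\Io(8))=\Bo\setminus w(X)$.

The functor $\phx$ defines a morphism $\varphi:\Mo_X(2,1,8)\to\Bo$. The irreducible components of $\Mo_X(2,1,8)$ are $\Mo(8)$ and the $9$-dimensional locus $\No=\varphi^{-1}(w(X))$. The restriction of $\varphi$ to $\Mo(8)$ is the blowing up of $\Bo$ along $w(X)$.
\end{thm}

\subsection{The points of the Brill-Noether locus}

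As $\Gamma$ is not hyperelliptic, a line bundle of degree at most $2$ on $\Gamma$ has $\hh^0\leq 1$. For a line bundle $\cL$ we put $\cL^\dagger=\cL^*\ts\omega\ts\det(\cV^*)$, which has degree $3-\deg(\cL)$. If $\deg(\cL)=1$, Riemann-Roch and Serre duality give:
\begin{equation}\label{eq:dagger}
\hh^0(\Gamma,\cV\ts\cL^\dagger)=\hh^1(\Gamma,\cV\ts\cL)=\hh^0(\Gamma,\cV\ts\cL)+1.
\end{equation}
Define:
\[
\Lambda=\{\cL\in\Pic^1(\Gamma)\mid\HH^0(\Gamma,\cV\ts\cL)\neq 0\}.
\]
The next lemma reflects the fact that $\p(\cV)$ has invariant $3$, see \cite{Muk}, \cite{Ili}. We include a proof valid for every $X$.

\begin{lem}\label{lem:Lambda}
If $\deg(\cL)\leq 0$, then $\Hom_\Gamma(\cV^*,\cL)=0$. If $\cL\in\Lambda$, there is a unique nonzero map $\cV^*\to\cL$ up to scalar, and it is surjective. We have $\dim(\Lambda)\leq 1$.
\end{lem}

\begin{proof}
For the first assertion we may assume $\deg(\cL)=0$. By Lemma \ref{lem:slope} and \eqref{eq:ch}, the sheaf $\ph^0(\cL)$ is torsionfree of rank $1$ with $c_1=0$. It receives no nonzero map from $\UU^*$, and we conclude by \eqref{eq:adj}.

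So for $\cL\in\Lambda$ every nonzero map $\cV^*\to\cL$ is surjective. Two independent maps would give $\cV^*\cong\cL^{\oplus 2}$, which is impossible.

Thus $\Lambda$ is the bijective image of a Quot scheme, whose tangent space at $\cL$ is $\HH^0(\Gamma,\cL^2\ts\det(\cV))$. This line bundle has degree $3$, and it has two independent sections only if it is of the form $\omega(-y)$. That condition confines $\cL$ to a curve. Hence $\Lambda$ has no component of dimension $2$ or more.
\end{proof}

Given $\cF\in\Bo$ and a $2$-dimensional subspace $A\subset\Hom_\Gamma(\cV^*,\cF)$, we let $\cJ\subset\cF$ be the image of the evaluation map, and we write:
\begin{equation}\label{eq:ev}
0\to\cK\to A\ts\cV^*\to\cJ\to 0.
\end{equation}
If an element $a\in A$ has rank $1$, then by Lemma \ref{lem:Lambda} and stability of $\cF$ its image has degree $1$ and is a subbundle of $\cF$.

\begin{lem}\label{lem:J}
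The bundle $\cJ$ has rank $2$ and degree $2$ or $3$. Accordingly, $\cK$ has rank $2$ and degree $-4$ or $-5$.
\end{lem}

\begin{proof}
If $\cJ$ had rank $1$, it would have degree at most $1$, against Lemma \ref{lem:Lambda}. Assume $\deg(\cJ)\leq 1$. The determinant is a quadratic map from $A$ to $\HH^0(\Gamma,\det(\cJ)\ts\det(\cV))$, a space of dimension at most $1$. So some $a\in A$ has rank $1$. Then $\cJ/\im(a)$ is a line bundle of degree at most $0$ and a quotient of $\cV^*$, again a contradiction.
\end{proof}

\begin{lem}\label{lem:points}
We have $\varphi(\Io(8))=\Bo\setminus w(X)$. The map $w$ is an isomorphism onto the determinantal subscheme $X'\subset\Bo$ defined by $\hh^0(\Gamma,\cV\ts\cF)\geq 3$.
\end{lem}

\begin{proof}
Let $\cF\in\Bo\setminus w(X)$. By stability $\Hom_\Gamma(\cF,\cW_x)=0$ for all $x$, so $\ph(\cF)$ is a vector bundle. Choose $A$ as above, and set $\cK'=\cK^*\ts\det(\cV^*)$. The kernel of $A\ts\UU^*\to\ph(\cF)$ on the fibre at $x$ is:
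\[
\HH^0(\Gamma,\cK\ts\EE_x)\cong\Hom_\Gamma(\cK',\cW_x).
\]
We claim that the set of points where it is nonzero has dimension at most $1$. The bundle $\cK'$ has degree $2$ or $3$, and it is a quotient of $A^*\ts\cV^*$. There are three possibilities.
\begin{itemize}
\item If $\cK'$ is not stable, it is an extension of two line bundles of positive degree, by Lemma \ref{lem:Lambda}. The claim follows from Lemma \ref{lem:slope} and \eqref{eq:fibre}.
\item If $\cK'$ is stable of degree $3$, the set has at most one point.
\item If $\cK'$ is stable of degree $2$, a nonzero map $\cK'\to\cW_x$ is injective, with cokernel $\OO_y$. The point $y$ is determined by $\det(\cK')$, so $\cW_x$ belongs to a family parametrized by $\p^1$. The claim follows since $w$ is injective.
\end{itemize}
So $A\ts\UU^*\to\ph(\cF)$ is injective with torsionfree cokernel. This cokernel is a sheaf $F\in\Io(8)$ with $\varphi(F)=\cF$. The bundles in $\varphi(\Io(8))$ have $\hh^0(\Gamma,\cV\ts\cF)=2$, and those in $w(X)$ have $\hh^0(\Gamma,\cV\ts\cF)=3$. This proves the first assertion and shows that $w:X\to X'$ is bijective.

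The tangent space to $X'$ at $\cW_x$ is the kernel of the natural map $\Ext^1_\Gamma(\cW_x,\cW_x)\to\Ext^1_\Gamma(\UU_x^*\ts\cV^*,\cW_x)$. By adjunction and \eqref{eq:R}, this map is identified with:
\[
\Ext^1_X(\ph(\cW_x),R_x)\to\Ext^1_X(\UU_x^*\ts\UU^*,R_x).
\]
Its kernel is thus a quotient of $\Ext^1_X(R_x,R_x)\cong\Ext^1_X(\cI_x,\cI_x)\cong\C^3$. Hence $X'$ is a smooth threefold, and the bijective morphism $w$ is an isomorphism.
\end{proof}

\subsection{Normality and irreducibility}

\begin{lem}\label{lem:normal}
The scheme $\Bo$ is normal of pure dimension $5$.
\end{lem}

\begin{proof}
We show that $\Bo$ is smooth of dimension $5$ outside a subset of dimension at most $3$. Then $\Bo$ is a determinantal scheme of the expected dimension. So it is Cohen-Macaulay, and normal by Serre's criterion.

Let $\cF\in\Bo\setminus w(X)$ and $A=\Hom_\Gamma(\cV^*,\cF)$. The kernel of the Petri map \eqref{eq:petri} is $\Hom_\Gamma(\cF,\cK\ts\omega)$. We must therefore bound by $3$ the dimension of the set of bundles $\cF$ admitting a nonzero map $f:\cF\to\cK\ts\omega$.

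\smallskip
{\it Case 1: $f$ has rank $1$.} Its image has degree at least $2$, so it is $\cL^\dagger$ for some $\cL$ of degree at most $1$. We have $\Hom_\Gamma(\cL^\dagger,\cV^*\ts\omega)\cong\Hom_\Gamma(\cV^*,\cL)$. By Lemma \ref{lem:Lambda} we get $\cL\in\Lambda$, and the subsheaf $\cL^\dagger\ts\omega^*$ of $A\ts\cV^*$ equals $a\ts\ker(\cV^*\to\cL)$, for some $a\neq 0$. This subsheaf lies in $\cK$. So $a$ factors through an inclusion $\cL\subset\cF$.

If the composition $\cL\to\cF\to\cL^\dagger$ is zero, then $\cF$ is a nonsplit extension of $\cL^\dagger$ by $\cL$. Since $\ext^1_\Gamma(\cL^\dagger,\cL)=3$, these bundles depend on at most $\dim(\Lambda)+2\leq 3$ parameters.

Otherwise $\cL^\dagger\cong\cL(y)$, for a point $y$ determined by $\cL$. Put $\cN=\cF/\cL\in\Pic^2(\Gamma)$. Then $\cF$ is the subsheaf of $\cL(y)\oplus\cN$ obtained by identifying the two fibres at $y$, so its isomorphism class depends only on $\cL$ and $\cN$. By \eqref{eq:dagger}, the values at $y$ of the sections of $\cV\ts\cL(y)$ span a line $\sigma\subset\cV_y$. Let $\cV_\sigma\subset\cV$ be the sheaf of sections whose value at $y$ lies in $\sigma$. It has degree $0$, and it is semistable by Lemma \ref{lem:Lambda}. Since $\hh^0(\Gamma,\cV\ts\cF)>\hh^0(\Gamma,\cV\ts\cL)$, some section of $\cV\ts\cF$ has nonzero image in $\cV\ts\cN$, and this image is a section of $\cV_\sigma\ts\cN$. By Raynaud's theorem, for each $\cL$ the bundle $\cN$ is confined to a surface. We get again at most $3$ parameters.

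\smallskip
{\it Case 2: $f$ is injective and $\deg(\cJ)=2$.} We have inclusions $\cJ\subset\cF\subset\cK\ts\omega$, with quotients $\OO_y$ and $\OO_{y'}$. By \eqref{eq:ev}, the divisor $y+y'$ is determined by $\det(\cJ)$. So for given $\cJ$, the bundle $\cF$ depends on at most one parameter. It is enough to see that $\cJ$ depends on at most two.

Suppose first that no element of $A$ has rank $1$. By Lemma \ref{lem:Lambda}, a quotient line bundle of $\cJ$ of degree at most $1$ would produce such an element. So would a line subbundle of $\cK$ of degree at least $-2$. Hence $\cJ$ and $\cK$ are stable. Every nonzero map $\cJ\to\cK\ts\omega$ is then injective, and its determinant lies in a space of dimension at most $1$. Therefore $\ext^1_\Gamma(\cK,\cJ)=\hom_\Gamma(\cJ,\cK\ts\omega)\leq 1$. As $\chi(\cK,\cJ)=4$, the Quot scheme of $A\ts\cV^*$ has dimension at most $5$ at the point \eqref{eq:ev}. The orbit of this point under $\mathrm{PGL}(A)$ has dimension $3$, because $\cJ$ is simple. This leaves at most $2$ parameters.

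Suppose now that some $a\in A$ has rank $1$. Then $\cJ$ is an extension of $\cL'$ by $\cL=\im(a)$, with $\cL,\cL'\in\Lambda$, and the map $\cV^*\to\cL'$ lifts to $\cJ$. So the extension class lies in the kernel of $\Ext^1_\Gamma(\cL',\cL)\to\Ext^1_\Gamma(\cV^*,\cL)$. The dimension of this kernel is:
\[
\hh^0(\Gamma,\cL\ts\cL'\ts\det(\cV))-1+\hom_\Gamma(\cL',\cL)\leq 1+\hom_\Gamma(\cL',\cL).
\]
There are thus at most two bundles $\cJ$ for each pair with $\cL\not\cong\cL'$, and at most a one-parameter family for each pair with $\cL\cong\cL'$. Since $\dim(\Lambda)\leq 1$, we get at most $2$ parameters.

\smallskip
{\it Case 3: $f$ is injective and $\deg(\cJ)=3$.} Here $\cJ=\cF\cong\cK\ts\omega$. Put $\eta=\omega\ts\det(\cV^*)\ts\det(\cF^*)$, a line bundle of degree $0$. If $\eta$ were trivial, $\cF$ would have the same determinant as $\cW_x$. For all rank $2$ bundles with this determinant, the tensor product with $\cV$ carries a nondegenerate $\omega$-valued quadratic form. By Mumford's theorem $\hh^0(\Gamma,\cV\ts\cF)$ would be odd, whereas it equals $2$. So $\eta$ is nontrivial, and $\hh^0(\Gamma,\omega\ts\eta^*)=2$.

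A symmetric bilinear form $\theta$ on $A$ induces a skew-symmetric form on $A\ts\cV^*$, with values in $\det(\cV^*)$. Its restriction to $\cK$ is a section of $\det(\cK^*)\ts\det(\cV^*)\cong\omega\ts\eta^*$. The forms $\theta$ make up a space of dimension $3$, so $\cK$ is isotropic for some $\theta\neq 0$.

Assume that $\theta$ has a kernel, spanned by $a$. Then $\cK\to(A/\C a)\ts\cV^*$ has zero determinant, so $a$ has rank $1$. The kernel of $a$ has degree $-2$ and lies in $\cK$, which contradicts the stability of $\cK\cong\cF\ts\omega^*$. Hence $\theta$ is nondegenerate and $\cK$ is Lagrangian. We obtain:
\[
\cF\cong\cK^*\ts\det(\cV^*)\cong\cF^*\ts\omega\ts\det(\cV^*)\cong\cF\ts\eta.
\]
So $\eta$ has order $2$, and $\cF$ is the direct image of a line bundle on one of finitely many curves of genus $5$. The norm of this line bundle is fixed, since $\eta$ determines $\det(\cF)$. This leaves $2$ parameters.
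\end{proof}

\begin{lem}\label{lem:conn}
The scheme $\Bo$ is connected, and hence irreducible.
\end{lem}

\begin{proof}
The nonsplit extensions:
\[
0\to\cL\to\cF\to\cN\to 0,\qquad\deg(\cL)=1,\quad\deg(\cN)=2,
\]
are stable, and they are parametrized by a $\p^2$-bundle $P$ over $\Pic^1(\Gamma)\times\Pic^2(\Gamma)$. The map $P\to\Mo_\Gamma(2,3)$ is generically finite, since $\Hom_\Gamma(\cL,\cN)=0$ for a general pair. Its image $\Delta$ is thus a divisor, invariant under $\Pic^0(\Gamma)$. On each fibre of $\det:\Mo_\Gamma(2,3)\to\Pic^3(\Gamma)$ it cuts a nonzero effective divisor, which is ample as the Picard group of the fibre is $\Z$. Every component of $\Bo$ meets some fibre in dimension at least $2$, so it meets $\Delta$. It is therefore enough to prove that the preimage $P'\subset P$ of $\Bo$ is connected.

Fix $\cL\in\Lambda$, and let $P'_\cL$ be the part of $P'$ lying over $\cL$. An extension belongs to $P'_\cL$ if and only if some nonzero section $\sigma$ of $\cV\ts\cN$ lifts to $\cV\ts\cF$. Since $\chi(\cV\ts\cN)=1$, the pairs $(\cN,[\sigma])$ form a projective scheme whose fibres over $\Pic^2(\Gamma)$ are nonempty projective spaces. So this scheme is connected. For each pair, the classes for which $\sigma$ lifts form the kernel of a linear map:
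\[
\C^3\cong\Ext^1_\Gamma(\cN,\cL)\to\HH^1(\Gamma,\cV\ts\cL)\cong\C^2.
\]
They give a nonempty projective space. Hence $P'_\cL$ is connected.

For $\cL\notin\Lambda$, by \eqref{eq:dagger} an extension belongs to $P'$ if and only if $\cN^\dagger\in\Lambda$ and all sections of $\cV\ts\cN$ lift. Fix $\cN$ with $\cN^\dagger\in\Lambda$. For each $\cL\notin\Lambda$, the relevant classes form the kernel of a linear map:
\[
\C^3\cong\Ext^1_\Gamma(\cN,\cL)\to\Hom(\HH^0(\Gamma,\cV\ts\cN),\HH^1(\Gamma,\cV\ts\cL))\cong\C^2.
\]
As $\cL$ varies in $\Pic^1(\Gamma)\setminus\Lambda$, these extensions form a connected set. Its closure $P''_\cN\subset P'$ maps onto $\Pic^1(\Gamma)$, so it meets $P'_\cL$ for every $\cL\in\Lambda$. Now $P'$ is the union of the connected sets $P'_\cL$ and $P''_\cN$, for $\cL$ and $\cN^\dagger$ in $\Lambda$. So $P'$ is connected.
\end{proof}

\subsection{The sheaves which are not instantons}

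Let $\No$ be the complement of $\Io(8)$ in $\Mo_X(2,1,8)$.

\begin{lem}\label{lem:N}
A sheaf $F$ lies in $\No$ if and only if it fits into an exact sequence:
\begin{equation}\label{eq:N}
0\to F\to G_s\to\OO_x\to 0,
\end{equation}
for some $s\neq 0$ and $x\in X$. The locus $\No$ is irreducible of dimension $9$.
\end{lem}

\begin{proof}
A sheaf $F$ given by \eqref{eq:N} lies in $\Mo_X(2,1,8)$, and $\hh^1(X,F(-1))=1$ by \eqref{eq:Gs}.

Conversely, let $F\in\No$. We first check that $\Ext^1_X(F,\OO_X(-1))=0$. An extension $E$ of $F$ by $\OO_X(-1)$ has $c_1=0$ and $\ch_2=8$, so it is not semistable by Bogomolov's inequality. Its maximal destabilizing subsheaf $E'$ has slope at least $1/2$. By stability of $F$, the sheaf $E'$ has rank $2$ and $c_1=1$, and it injects into $F$. Then $\OO_X(-1)\to E/E'$ is an injective map of torsionfree sheaves of rank $1$ with the same $c_1$. It is an isomorphism, and the extension splits.

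Since $\ext^1_X(F,\OO_X)=\hh^2(X,F(-1))=\hh^1(X,F(-1))>0$, there is a nonsplit extension:
\[
0\to\OO_X\to E\to F\to 0.
\]
Let $S$ be a very general hyperplane section. By the vanishing just proved, the restriction of this extension to $S$ does not split. The sheaf $F_S$ is stable by Maruyama's theorem \cite{Mar}, which says that a semistable sheaf of rank less than $\dim(X)$ remains semistable on a general hyperplane section. A destabilizing subsheaf of $E_S$ would have slope at least $1/2$, and would split the extension as above. So $E_S$ is stable.

The sheaves $E_S$ and $\UU_S^*$ have the same Chern character, and Riemann-Roch gives $\chi(\UU_S^*,E_S)=2$. By Serre duality there is a nonzero map between them in one direction, and by stability it is an isomorphism. In particular $E$ is locally free along $S$.

The bundle $\UU\ts\UU^*$ has no intermediate cohomology on $\Sigma$. Indeed, after adding $\rho=(3,2,1)$, the weights of the two summands of $\UU\ts\UU^*(t)$ are $(t+3,t+2,t+1)$ and $(t+4,t+2,t)$. Such a weight is singular unless its entries are all positive or all negative, so Bott's theorem applies. By the Koszul complex, $\HH^1(S,\UU\ts\UU^*(t))=0$ for all $t$. Hence the maps:
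\[
\HH^1(X,\UU\ts E^{**}(t-1))\to\HH^1(X,\UU\ts E^{**}(t))
\]
are surjective. These groups vanish for $t\ll 0$ since $E^{**}$ is reflexive, so they vanish for all $t$. Thus the isomorphism $\UU_S^*\to E_S$ lifts to a map $\UU^*\to E^{**}$. This is an injective map of reflexive sheaves with the same rank and $c_1$, so it is an isomorphism. The quotient $\UU^*/E$ has finite support, and its length is $\chi(\UU^*(-1))-\chi(E(-1))=1$. This gives \eqref{eq:N}.

A sequence \eqref{eq:N} is specified by a point $x$, a nonzero linear form $u\in\UU_x$ on $\UU_x^*$, and a nonzero $s\in V$ with $u(s(x))=0$. Here $u$ and $s$ are taken up to scalar, so these data form an irreducible variety of dimension $3+2+4=9$. They are determined by $F$: since $\ext^1_X(F,\OO_X)=1$, the sheaf $F$ determines the inclusions $\OO_X\subset E\subset E^{**}\cong\UU^*$.
\end{proof}

\begin{lem}\label{lem:Q}
The functor $\phx$ defines a morphism $\varphi:\Mo_X(2,1,8)\to\Bo$, which sends the sheaf $F$ of \eqref{eq:N} to $\cW_x$. For any family $F$ of sheaves in $\Mo_X(2,1,8)$, the sheaf $\cQ=\RR^1\pi_*(\UU\ts F)$ is locally free of rank $2$. The counit $\ph(\phx(F))\to F$ induces a surjection, compatible with base change:
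\begin{equation}\label{eq:Q}
\RR^1\pi_*(\cV\ts\phx(F))\to\cQ.
\end{equation}
\end{lem}

\begin{proof}
Consider first a single sheaf $F$. If $F\in\Io(8)$, Lemma \ref{lem:res} shows that $\RHom_X(\UU^*,F)\cong\C^2[-1]$ and that \eqref{eq:Q} is an isomorphism.

If $F$ is given by \eqref{eq:N}, then $\RHom_X(\UU^*,F)\cong(\UU_x/\C u)[-1]$. As $\phx(G_s)=0$, the map $\OO_x[-1]\to F$ induces an isomorphism $\cW_x\cong\phx(F)$. So the counit factors through $\OO_x[-1]$. By Lemma \ref{lem:W}, the map \eqref{eq:Q} is the projection $\UU_x\to\UU_x/\C u$.

Thus $\phx(F)$ is always a stable bundle, and the statements on families follow by base change. The morphism to $\Mo_\Gamma(2,3)$ factors through the scheme $\Bo$, since by \eqref{eq:Q} the cokernel of the matrix $m$ has a locally free quotient of rank $2$.
\end{proof}

\subsection{The blowing up}

The last step is an elementary modification of a family of complexes, of the kind familiar from wall-crossing.

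\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A} and Lemmas \ref{lem:points} and \ref{lem:conn}, the open set $\Io(8)\cong\Bo\setminus X'$ is irreducible, so its closure is $\Mo(8)$. In view of Lemmas \ref{lem:normal}, \ref{lem:N} and \ref{lem:Q}, only the last assertion remains. Let $\beta:\tilde\Bo\to\Bo$ be the blowing up along $X'$. We write $Z$ for the exceptional divisor, and $Z_x$ for the fibre of $\beta$ over $\cW_x$. The scheme $\tilde\Bo$ is integral. We still denote by $\sF$ the pull-back of the universal bundle.

\smallskip
{\it Step 1: a family of complexes.} Near $\cW_x$ we may take for $m$ a $3\times 3$ matrix. Its entries generate the ideal of $X'$, and its $2\times 2$ minors generate the ideal of $\Bo$. Locally on $\tilde\Bo$ we thus have $m=t\,m_0$, where $t$ is an equation of $Z$. The matrix $m_0$ vanishes nowhere and its $2\times 2$ minors are zero. It follows that the pair $(\ker(m_0),\im(m_0))$ defines a closed immersion:
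\begin{equation}\label{eq:segre}
Z_x\hookrightarrow\p^2\times\p^2.
\end{equation}

On $\tilde\Bo$, the sheaf $\cA=\pi_*(\cV\ts\sF)$ equals $\ker(m_0)$ near $Z$. So it is locally free of rank $2$, and each fibre $\cA_b$ injects into $\HH^0(\Gamma,\cV\ts\sF_b)$. Define $\bF$ on $X\times\tilde\Bo$ by the triangle \eqref{eq:cone}. For $b\in Z_x$, the plane $\cA_b\subset\UU_x^*$ is the annihilator of a vector $s\in\UU_x\subset V$. By Lemma \ref{lem:W}, the only cohomology sheaves of $\bF_b$ are:
\[
\cH^0(\bF_b)\cong G_s,\qquad\cH^1(\bF_b)\cong\OO_x.
\]

\smallskip
{\it Step 2: a family of sheaves.} By \eqref{eq:fibre}, the sheaf $\ph^1(\sF)$ on $X\times\Mo_\Gamma(2,3)$ has fibres of dimension at most $1$. So it is a line bundle on a closed subscheme. By relative duality, a morphism from a scheme $T$ factors through this subscheme if and only if, locally on $T$, there is a map $\sF_T\to\cW_T$ which is nonzero on all fibres. By stability, such a map is an isomorphism. So the subscheme is the graph of $w$. Pulling back, we see that $\cH^1(\bF)$ is a line bundle on the graph of the morphism $Z\to X'\cong X$.

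Since $Z$ is a Cartier divisor, the derived fibre of $\cH^1(\bF)$ at $b\in Z_x$ has cohomology $\OO_x$ in degrees $-1$ and $0$, and no other. We have $\cH^{-1}(\bF)=0$, because this subsheaf of $\UU^*\boxtimes\cA$ vanishes generically. Set $F'=\cH^0(\bF)$, and restrict the triangle $F'\to\bF\to\cH^1(\bF)[-1]$ to $b$. The derived fibre $F'_b$ has no cohomology in positive degree. The long exact sequence shows that it has none in negative degree either, and gives:
\[
0\to F'_b\to G_s\to\OO_x\to 0.
\]
So $F'$ is a flat family of sheaves in $\Mo_X(2,1,8)$. It defines a morphism $\psi:\tilde\Bo\to\Mo_X(2,1,8)$, which is inverse to $\varphi$ away from $Z$. Hence $\varphi\circ\psi=\beta$, and the image of $\psi$ is $\Mo(8)$.

\smallskip
{\it Step 3: $\psi$ is a closed immersion.} As $\psi$ is a proper morphism over $\Bo$, it suffices to show that it separates the points and tangent vectors of each $Z_x$. So consider a morphism $T\to Z_x$, where $T$ is $\Spec(\C)$ or $\Spec(\C[\varepsilon])$. By \eqref{eq:segre}, we have to recover $\ker(m_0)_T$ and $\im(m_0)_T$ from $F'_T$.

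Let $s_T\in\UU_x\ts\OO_T$ generate the annihilator of $\ker(m_0)_T$, and put $X^\circ=X\setminus\{x\}$. On $X^\circ\times T$, the sheaf $F'_T$ is the cokernel of the section $s_T$ of $\UU^*$. Since $x$ has codimension $3$, we have $\HH^1(X^\circ,\UU)=\HH^1(X,\UU)=0$, and $\UU^*$ is simple on $X^\circ$. Hence an isomorphism between two such cokernels lifts to multiplication by a unit of $\OO_T$ on $\UU^*\boxtimes\OO_T$. Therefore $F'_T$ determines $s_T$ up to a unit.

Finally, apply \eqref{eq:Q} to the family $F'$. Locally on $\tilde\Bo$ we get a surjection $\cok(m)\to\cQ$. It kills torsion, so it factors through $\cok(m_0)$. Both $\cok(m_0)$ and $\cQ$ are locally free of rank $2$, so they are identified. Thus $\im(m_0)_T$ is the kernel of the map \eqref{eq:Q} of the family $F'_T$.
\end{proof}

\section{Further components of the Brill-Noether locus}\label{sec:C}

We are left with part \eqref{C} of the main theorem, which we restate.

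\begin{thm}\label{thm:C}
For $d\geq 9$, the scheme $\BN(d)$ is reducible. It has at least $d^2/128-d$ irreducible components, and its dimension is at least $d^2/16-2d$. There are sheaves $F\in\Mo_X(2,1,d)$ such that $\phx(F)$ is a decomposable vector bundle.
\end{thm}

We say that a perverse instanton $F$ has {\it type} $k$ if the support of $\cH^1(F)$ consists of $k$ points, and near each of them $F$ is isomorphic to a complex:
\begin{equation}\label{eq:local}
\OO_X^3\xrightarrow{(z_1,z_2,z_3)}\OO_X,
\end{equation}
placed in degrees $0$ and $1$, where $z_1,z_2,z_3$ are local parameters. Instanton sheaves have type $0$. An isolated common zero of three functions on a threefold cannot be deformed away, and this is the source of the new components.

\begin{lem}\label{lem:type}
Let $d\geq 9$, and let $F_1$, $F_2$ be perverse instantons with $c_2=d$, of different types. Then no irreducible component of $\BN(d)$ contains both $\phx(F_1)$ and $\phx(F_2)$.
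\end{lem}

\begin{proof}
Let $F$ have type $k$. By Lemma \ref{lem:res}, the point $b=\phx(F)$ lies in $\BN^\circ(d)$, and the fibre at $b$ of the complex $\bF$ of \eqref{eq:cone} is $F$. Being the top cohomology sheaf, $\cH^1(\bF)$ commutes with base change.

Let $x$ be in the support of $\cH^1(F)$. A minimal free complex representing $\bF$ near $(x,b)$ restricts to a minimal one for $F$, so it has the form $\OO^3\to\OO$. Hence $\cH^1(\bF)$ is locally the quotient of $\OO$ by three functions which form a regular sequence on $X\times\{b\}$. It is therefore flat over $\BN^\circ(d)$ near $(x,b)$, with quasi-finite support. Since $X$ is proper, $\cH^1(\bF_{b'})$ has length $k$ for all $b'$ near $b$. So this length equals $k$ at the general point of any component through $b$.
\end{proof}

We now construct objects of prescribed type. Let us call a reflexive sheaf $G$ of rank $2$ {\it ordinary} if, near each of its singular points, it is the cokernel of the map $\OO_X\to\OO_X^3$ given by three local parameters.

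\begin{lem}\label{lem:build}
Let $G$ be an ordinary stable reflexive sheaf of rank $2$, with $c_1(G)=1$ and $\HH^1(X,G(-1))=0$. Assume that $G$ splits as $\OO_L\oplus\OO_L(1)$ on a general line $L$. Put $k=\hh^2(X,G(-1))$. Then, for every $d\geq c_2(G)$, there is a perverse instanton $F$ of type $k$ with $c_2=d$ and $\cH^0(F)^{**}\cong G$.
\end{lem}

\begin{proof}
By Serre duality, $\RHom_X(G,\OO_X)\cong\C^k[-1]$. The sheaf $\EExt^1_X(G,\OO_X)$ has length $1$ at each singular point of $G$. The natural map $\Ext^1_X(G,\OO_X)\to\HH^0(X,\EExt^1_X(G,\OO_X))$ is injective, because its kernel is $\HH^1(X,G^*)\cong\HH^1(X,G(-1))=0$. We can thus choose a set $Z$ of $k$ singular points such that:
\begin{equation}\label{eq:Z}
\Ext^1_X(G,\OO_X)\to\bigoplus_{x\in Z}\EExt^1_X(G,\OO_X)_x
\end{equation}
is an isomorphism.

For $x\in Z$, the local resolution of $G$ shows that the product with a generator of $\EExt^1_X(G,\OO_X)_x$ is an isomorphism $\Ext^2_X(\OO_x,G)\to\Ext^3_X(\OO_x,\OO_X)\cong\C$. Choose a nonzero class in each $\Ext^2_X(\OO_x,G)$. These classes define a triangle:
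\[
G\to F_0\to\OO_Z[-1].
\]
The connecting map $\Ext^1_X(G,\OO_X)\to\Ext^3_X(\OO_Z,\OO_X)$ is identified with \eqref{eq:Z}, so $F_0$ satisfies \eqref{eq:inst}.

By exactness of the Koszul complex, the complex \eqref{eq:local} is also locally an extension of $\OO_x[-1]$ by $G$. It is not split, since $\OO_x$ has projective dimension $3$. As the group of extensions has dimension $1$, this complex is isomorphic to $F_0$ near $x$. So $F_0$ is a perverse instanton of type $k$.

Finally, take $d-c_2(G)$ general lines $L_i$. They are disjoint from each other and from the singular points of $G$. The surjections $G\to\OO_{L_i}$ extend to $F_0$, and we define $F$ by the triangle $F\to F_0\to\bigoplus_i\OO_{L_i}$. Each $\OO_{L_i}$ satisfies \eqref{eq:inst}, so $F$ has the required properties.
\end{proof}

The sheaves $G$ will come from the Hartshorne-Serre correspondence \cite{Har}. Recall that $Y$ is the surface swept out by our family of lines.

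\begin{lem}\label{lem:serre}
Let $C\subset X$ be a connected nodal curve of arithmetic genus $g\geq 2$, with no component in $Y$. Let $\xi\in\HH^0(C,\omega_C)$ have only simple zeros, at smooth points of $C$. Then $\xi$ defines an extension:
\[
0\to\OO_X\to G\to\cI_C(1)\to 0,
\]
where $G$ satisfies the hypotheses of Lemma \ref{lem:build}, with $c_2(G)=\deg(C)$ and $k=g-1$.
\end{lem}

\begin{proof}
We have $\Ext^1_X(\cI_C(1),\OO_X)\cong\HH^0(C,\omega_C)$. Locally, $G$ is the cokernel of the map $\OO_X\to\OO_X^3$ given by two equations of $C$ and a lift of $\xi$. So $G$ is reflexive and ordinary. The extension is not split, hence $\Hom_X(G,\OO_X)=0$ and $\ext^1_X(G,\OO_X)=g-1$. In particular $G$ is stable. Moreover $\HH^1(X,G(-1))\cong\HH^1(X,\cI_C)=0$. A general line $L$ misses $C$, so $G$ restricts on $L$ to an extension of $\OO_L(1)$ by $\OO_L$, which splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
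The bundle $\UU^*$ is globally generated with $c_3=2$, so a general $s\in V$ vanishes transversely at two points. The sheaf $G_s$ is then reflexive, ordinary and globally generated. In particular it splits as $\OO_L\oplus\OO_L(1)$ on a general line. By \eqref{eq:Gs} and Lemma \ref{lem:build}, perverse instantons of type $1$ exist for all $d\geq 9$. Type $0$ occurs too, since $\Io(d)$ is nonempty. So $\BN(d)$ is reducible by Lemma \ref{lem:type}.

Take now $d-8$ general lines $L_i$ and a point $x$ outside them. The kernel $F$ of a surjection $G_s\to\OO_x\oplus\bigoplus_i\OO_{L_i}$ lies in $\Mo_X(2,1,d)$. Since $\phx(G_s)=0$, we have:
\[
\phx(F)\cong\cW_x\oplus\bigoplus_{i=1}^{d-8}\phx(\OO_{L_i})[-1].
\]
Each $\phx(\OO_{L_i})[-1]$ is a line bundle, because $\EE_y^*$ splits on $L_i$ as $\OO_{L_i}\oplus\OO_{L_i}(-1)$. This proves the last assertion.

\smallskip
{\it The number of components.} Let $S_1$, $S_2$ be general hyperplane sections. The curve $D=S_1\cap S_2$ is smooth of degree $16$ and genus $9$. Fix integers $l\geq 2$ and $2\leq j\leq 16l-19$, and a reduced divisor $Z_0$ of degree $j$ on $D$. The line bundle $\OO_D(l)\ts\OO_D(-Z_0)$ has degree at least $19$, so it is very ample. We pick two members $Z_1$, $Z_2$ of its linear system such that $Z_0+Z_1+Z_2$ is reduced.

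The restriction $\HH^0(S_i,\OO_{S_i}(l))\to\HH^0(D,\OO_D(l))$ is surjective. Let $C_i\in|\OO_{S_i}(l)|$ be general among the curves which cut $Z_0+Z_i$ on $D$. It is smooth at these points since it is transverse to $D$, and smooth elsewhere by Bertini's theorem. It is connected, of degree $16l$ and genus $8l^2+1$, and it is not contained in $Y$.

The curve $C=C_1\cup C_2$ has nodes at the points of $Z_0$ and no other singularity. Its degree is $32l$ and its arithmetic genus is $16l^2+j+1$. As $j\geq 2$, the sheaf $\omega_C$ is globally generated, so Lemma \ref{lem:serre} applies to a general $\xi$. Hence the type $16l^2+j$ occurs whenever $d\geq 32l$. Different pairs $(l,j)$ give different types. For $d\geq 64$ and $M=\lfloor d/32\rfloor$, the number of components of $\BN(d)$ is thus at least:
\[
\sum_{l=2}^M(16l-20)=8M^2-12M+4\geq\frac{d^2}{128}-d.
\]
For $d<64$ the bound is negative.

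\smallskip
{\it The dimension.} We may assume $d\geq 32$. Put $l=\lfloor d/16\rfloor$ and $g=8l^2+1$. The general pairs $(C,[\xi])$, with $C\in|\OO_{S_1}(l)|$ and $\xi\in\HH^0(C,\omega_C)$, form a variety of dimension $2g-1$. We apply Lemmas \ref{lem:serre} and \ref{lem:build} to them, with a fixed set of general lines. After shrinking this variety and passing to an \'etale cover to select $Z$, the construction takes place in a family. By Lemma \ref{lem:res}, it gives a morphism to $\BN(d)$.

The bundle $\phx(F)$ determines $F$ by \eqref{eq:res}, and hence it determines $G=\cH^0(F)^{**}$. The pair $(C,[\xi])$ is recovered from $G$ and a section of $G$ up to scalar. Since $C$ lies in only one hyperplane, $\hh^0(X,G)=2$. So the fibres of our morphism have dimension at most $1$, and:
\[
\dim(\BN(d))\geq 2g-2=16l^2\geq\frac{d^2}{16}-2d.\qedhere
\]
\end{proof}

\begin{thebibliography}{HHN18}

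\bibitem[BF13]{BF9}
{\sc Maria Chiara Brambilla and Daniele Faenzi}, \emph{Rank-two stable sheaves with odd determinant on Fano threefolds of genus nine}, Math. Z. \textbf{275} (2013), 185--210. Section numbers refer to arXiv:0905.1803 (May 2009).

\bibitem[BF14]{BF7}
{\sc Maria Chiara Brambilla and Daniele Faenzi}, \emph{Vector bundles on Fano threefolds of genus 7 and Brill-Noether loci}, Internat. J. Math. \textbf{25} (2014), arXiv:0810.3138.

\bibitem[Bri99]{Bri}
{\sc Tom Bridgeland}, \emph{Equivalences of triangulated categories and Fourier-Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[CF25]{CF}
{\sc Gaia Comaschi and Daniele Faenzi}, \emph{Higher-rank instanton sheaves on Fano threefolds}, arXiv:2504.13505.

\bibitem[DN89]{DN}
{\sc Jean-Marc Drezet and M. S. Narasimhan}, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

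\bibitem[Fae14]{Fae}
{\sc Daniele Faenzi}, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. \textbf{144} (2014), 199--239.

\bibitem[Har80]{Har}
{\sc Robin Hartshorne}, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980), 121--176.

\bibitem[HaL11]{HaL}
{\sc Marcin Hauzer and Adrian Langer}, \emph{Moduli spaces of framed perverse instantons on $\p^3$}, Glasg. Math. J. \textbf{53} (2011), 51--96.

\bibitem[HHN18]{HHN}
{\sc George H. Hitching, Michael Hoff, and Peter E. Newstead}, \emph{Nonemptiness and smoothness of twisted Brill-Noether loci}, arXiv:1804.01260.

\bibitem[HL97]{HL}
{\sc Daniel Huybrechts and Manfred Lehn}, \emph{The geometry of moduli spaces of sheaves}, Aspects of Mathematics, E31, Vieweg, Braunschweig, 1997.

\bibitem[Ili03]{Ili}
{\sc Atanas Iliev}, \emph{The $\mathrm{Sp}_3$-Grassmannian and duality for prime Fano threefolds of genus 9}, Manuscripta Math. \textbf{112} (2003), 29--53.

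\bibitem[IP99]{IP}
{\sc Vasilii A. Iskovskikh and Yuri G. Prokhorov}, \emph{Fano varieties}, Encyclopaedia Math. Sci., vol.~47, Springer, Berlin, 1999.

\bibitem[JLZ22]{JLZ}
{\sc Augustinas Jacovskis, Zhiyu Liu, and Shizhuo Zhang}, \emph{Brill-Noether reconstruction of index one prime Fano threefolds}, arXiv:2207.01021.

\bibitem[Kuz06]{Kuz06}
{\sc Alexander G. Kuznetsov}, \emph{Hyperplane sections and derived categories}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{70} (2006), no.~3, 23--128.

\bibitem[Kuz12]{Kuz12}
{\sc Alexander G. Kuznetsov}, \emph{Instanton bundles on Fano threefolds}, Cent. Eur. J. Math. \textbf{10} (2012), 1198--1231.

\bibitem[Mar80]{Mar}
{\sc Masaki Maruyama}, \emph{Boundedness of semistable sheaves of small ranks}, Nagoya Math. J. \textbf{78} (1980), 65--94.

\bibitem[Mat20]{Mat}
{\sc Dominique Mattei}, \emph{Moduli spaces of sheaves on Fano threefolds and K3 surfaces of genus 9}, arXiv:2012.05848.

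\bibitem[Muk01]{Muk}
{\sc Shigeru Mukai}, \emph{Non-abelian Brill-Noether theory and Fano 3-folds}, Sugaku Expositions \textbf{14} (2001), 125--153.

\bibitem[Mum71]{Mum}
{\sc David Mumford}, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem[NR75]{NR}
{\sc M. S. Narasimhan and S. Ramanan}, \emph{Generalised Prym varieties as fixed points}, J. Indian Math. Soc. \textbf{39} (1975), 1--19.

\bibitem[Ray82]{Ray}
{\sc Michel Raynaud}, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Yos99]{Yos}
{\sc K\=ota Yoshioka}, \emph{Some examples of Mukai's reflections on K3 surfaces}, J. Reine Angew. Math. \textbf{515} (1999), 97--123.

\end{thebibliography}

\end{document}
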